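\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\AC}{\mathrm{AC}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{The Fixed-Depth Size-Hierarchy Theorem for $\AC^0[\oplus]$\\ via Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the \emph{Fixed-depth Size-Hierarchy Theorem} for uniform $\AC^0[\oplus]$, due to Limaye, Sreenivasaiah, Srinivasan, Tripathi and Venkitesh (STOC 2019). As in their work, the theorem follows from matching bounds for the \emph{$\delta$-Coin Problem}. We reprove both bounds.
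\begin{itemize}
\item \textbf{Upper bounds.} We construct explicit monotone formulas of depth $d$ and size $\exp(O(d(1/\delta)^{1/(d-1)}))$ for this problem by composing $d-1$ formulas of depth two on disjoint blocks of variables. They use $(1/\delta)^{d/2+2+o(1)}$ samples, compared with $(1/\delta)^{2^{O(d)}}$ in the original proof.
\item \textbf{Lower bounds.} We obtain the matching bound for $\AC^0[\oplus]$ formulas by averaging the degrees in one basis of the space of functions $\{0,1\}^N\to\F_2$. This is a condensed form of arguments of Smolensky and of Chattopadhyay, Hatami, Lovett and Tal.
\end{itemize}
The main simplification is in the upper bound. Janson's inequality and the induction over correlated subformulas are replaced by two terms of inclusion-exclusion for a single DNF.
\end{abstract}

\section{Size hierarchies for $\AC^0[\oplus]$}

A size-hierarchy theorem says that larger circuits of a given type compute more functions than smaller ones. Counting shows this, but it does not identify a function that needs the extra size. For an \emph{explicit} separation, or a separation of uniform classes, one needs a concrete function whose complexity is known up to a polynomial.

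\paragraph{The $\AC^0$ setting.} For AND, OR and NOT gates, Parity is such a function. By H\r{a}stad's theorem~\cite{Hastad} and a folklore construction, its complexity at any fixed depth $d$ is $\exp(\Theta(n^{1/(d-1)}))$.

\paragraph{The $\AC^0[\oplus]$ setting.} When Parity gates are added, the method of Razborov~\cite{Razborov} and Smolensky~\cite{Smo87,Smo93} still gives exponential lower bounds. These need not be tight, and for Majority they are not~\cite{OSS}. Limaye, Sreenivasaiah, Srinivasan, Tripathi and Venkitesh~\cite{LSSTV} found explicit functions for which the method is tight, and deduced a hierarchy theorem. We give a simpler proof of their theorem, in the following form.

\begin{theorem}[Fixed-depth size-hierarchy theorem]\label{thm:hier}
For some absolute constant $\varepsilon_0\in(0,1)$, the following is true. Fix $d\ge2$, let $n$ be sufficiently large, and let $n\le s\le 2^{n^{1/d^2}}$. Then there is an explicit monotone formula $F_n$ on $n$ variables, of depth $d$ and size at most $s$, that has no equivalent depth-$d$ $\AC^0[\oplus]$ formula of size less than $s^{\varepsilon_0}$.

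Consequently, if $\mc{C}_{d,a}$ is the class of languages with uniform depth-$d$ $\AC^0[\oplus]$ formulas of size $n^a$, then infinitely many of the inclusions $\mc{C}_{d,1}\subseteq\mc{C}_{d,2}\subseteq\cdots$ are strict.
\end{theorem}

This covers the range $s=\exp(n^{o(1)})$ of~\cite{LSSTV}. The assumption $s\ge n$ loses nothing, because for $3\le s<n$ the AND of $s-1$ variables has formula size exactly $s$.

\section{The Coin Problem}

The hard functions come from the following problem, which was named by Brody and Verbin~\cite{BV}.

\begin{definition}[The $\delta$-Coin Problem]
For $f:\{0,1\}^N\to\{0,1\}$, let $\pi_f(p)$ be the probability that $f$ outputs $1$ when its inputs are independently set to $1$ with probability $p$. For $\delta\in(0,1)$, the function $f$ \emph{solves the $\delta$-coin problem} if
\[
\pi_f\left(\tfrac{1-\delta}{2}\right)\le0.1\qquad\text{and}\qquad\pi_f\left(\tfrac{1+\delta}{2}\right)\ge0.9 .
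\]
The number $N$ is called its \emph{sample complexity}.
\end{definition}

As in~\cite{LSSTV}, the depth $d$ is fixed and $\delta$ tends to $0$.

\paragraph{Known upper bounds.} O'Donnell and Wimmer~\cite{OW} and Amano~\cite{Amano} solve the problem with depth-$d$ formulas of size $\exp(O(d(1/\delta)^{1/(d-1)}))$. Their formulas are read-once, so they say nothing about superlinear sizes. The central step of~\cite{LSSTV} is a derandomization that leaves only $(1/\delta)^{2^{O(d)}}$ variables. Limaye, Srinivasan and Tripathi~\cite{LST} later reduced this number to $(1/\delta)^{O(d)}$, and extended the hierarchy to larger sizes and slowly growing depths.

\paragraph{Known lower bounds.} After work of Shaltiel and Viola~\cite{SV} and of Cohen, Ganor and Raz~\cite{CGR}, the matching lower bound for $\AC^0[\oplus]$ formulas was proved in~\cite{LSSTV}. It rests on an $\Omega(1/\delta)$ degree bound over $\F_2$. That bound also follows from the level-one Fourier estimate of Chattopadhyay, Hatami, Lovett and Tal~\cite{CHLT}, and from Srinivasan's robust version of Heged\H{u}s's lemma~\cite{Sri}.

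\subsection{Results for the Coin Problem}

We prove the two coin theorems of~\cite{LSSTV}, the first with a smaller bound on the number of samples.

\begin{theorem}[Explicit formulas]\label{thm:upper}
Fix $d\ge2$. For all sufficiently small $\delta$, the $\delta$-coin problem is solved by an explicit monotone depth-$d$ formula of size at most $2^{6d(1/\delta)^{1/(d-1)}}$ and sample complexity at most $(1/\delta)^{d/2+2+o(1)}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c_0\in(0,1)$ such that, for fixed $d\ge2$ and all sufficiently small $\delta$, every depth-$d$ $\AC^0[\oplus]$ formula solving the $\delta$-coin problem has size at least $2^{c_0d(1/\delta)^{1/(d-1)}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Let $w=\lfloor(\log s)/(6d)\rfloor$, which is large because $s\ge n$. Let $F_n$ be the formula of Theorem~\ref{thm:upper} for $\delta=w^{-(d-1)}$. Its size is at most $2^{6dw}\le s$. Since $(d-1)(d+4)/2\le d^2-1$, it has at most $w^{d^2}\le n$ variables, and we add dummy variables to reach $n$. By Theorem~\ref{thm:lower}, an equivalent depth-$d$ $\AC^0[\oplus]$ formula has size at least $2^{c_0dw}\ge s^{c_0/12}$. So we may take $\varepsilon_0=c_0/12$.

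For the last assertion, given $a$, take $s=n^b$ with an integer $b>a/\varepsilon_0$. The formulas $F_n$ then define a language in $\mc{C}_{d,b}\setminus\mc{C}_{d,a}$.
\end{proof}

\subsection{Proof Outline}

\paragraph{Upper bounds.} Let $m\approx(1/\delta)^{1/(d-1)}$. The middle gates of Amano's formula have fan-in about $m\cdot2^m\ln2$. In~\cite{LSSTV}, the children of each gate receive overlapping sets of variables from a combinatorial design. One must then control, at every level, correlations between deep subformulas whose relevant events have exponentially small probability. This takes a refined design lemma, Janson's inequality, a precise analysis of Amano's formula, and an induction comparing the two formulas.

We avoid these steps by cutting the formula \emph{inside} its gates. Split each middle gate into a gate of fan-in $m$ over gates of the same type with fan-in about $2^m\ln2$. The wires created in this way carry almost unbiased bits. Between consecutive cuts there is only a DNF or a CNF, and its job is to multiply the bias of a coin by $\Omega(m)$.

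It is therefore enough to build a DNF with this property on few variables. We compose $d-1$ such formulas, replacing every other one by its dual so that adjacent layers merge. The inputs of each piece are fully independent, so correlations have to be estimated only between the terms of one DNF.

That estimate must be accurate, because the bias being amplified is tiny. We first build a DNF that accepts so rarely that the union bound is almost exact for it. We then take the OR of disjoint copies, which by independence gives an accurate formula for the acceptance probability.

\paragraph{Lower bounds.} A polynomial $P$ of degree $D$ over $\F_2$ gives a basis of the space of all functions on $\{0,1\}^N$ with average degree at most $N/2+D-\pi_P'(1/2)/2$. Every basis has average degree at least $N/2$, so $\pi_P'(1/2)\le2D$. A random restriction extends this to nearby $p$. Hence $\pi_P$ can rise by only $O(D\delta)$ between the two coins.

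\subsection{Other related work}

The closest earlier construction is the depth-two case of~\cite[Section 5]{LSSTV}. From it we take the idea of choosing the terms of a DNF from a design and summing over pairs of terms. Our DNF imitates the Tribes function of Ben-Or and Linial~\cite{BL}, as used in~\cite{OW}. Its terms form a Chinese-remainder set system of the kind studied in~\cite{BBD,BB}. Amplification by composition is classical~\cite{MS,Valiant,AB}, and so is saving depth by alternating DNFs and CNFs (see~\cite{KPPY}). Our contribution is to combine these ideas so that the whole derandomization takes place at depth two.

For the lower bound, only the presentation is ours. The first part of the proof of Lemma~\ref{lem:slope} is Smolensky's dimension argument~\cite{Smo93} summed over all degrees, and its conclusion is the level-one bound of~\cite{CHLT}. The second part follows an argument of Tal, recorded by Agrawal~\cite{Agrawal}.

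\section{Preliminaries}\label{sec:prelim}

We write $k=d-1$, $\log$ for the base-two logarithm, and $|a|$ for the Hamming weight of $a$. All constants hidden by $O(\cdot)$ are absolute. The meaning of ``sufficiently large'' and of $o(1)$ may depend on $d$.

\subsection{Boolean formulas}

The size of a formula is its number of gates, including leaves. NOT gates do not count towards depth. A monotone formula has only AND and OR gates.

A family of formulas is \emph{explicit} if a deterministic algorithm, given the parameters and the names of two gates, finds their types or variable labels and decides whether a wire joins them, in time polylogarithmic in the size. For fixed $d$, the only parameter of our formulas is the integer $m=\lceil5(1/\delta)^{1/k}\rceil$. In Theorem~\ref{thm:hier} it equals $5\lfloor(\log s)/(6d)\rfloor$, which for $s=n^b$ can be computed from $n$ in time $\poly(\log n)$.

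\subsection{Amplifiers}

Call a monotone function $f$ a \emph{$(\beta,\gamma)$-amplifier} if
\[
\pi_f\left(\tfrac{1-\beta}{2}\right)\le\tfrac{1-\gamma}{2}\qquad\text{and}\qquad\pi_f\left(\tfrac{1+\beta}{2}\right)\ge\tfrac{1+\gamma}{2}.
\]
Since $\pi_f$ is nondecreasing, a $(\beta,4/5)$-amplifier solves the $\delta$-coin problem for every $\delta\ge\beta$.

The \emph{composition} $f\circ g$ is $f(g(x^{(1)}),\dots,g(x^{(N)}))$, where the $x^{(i)}$ are disjoint blocks of variables, one for each variable of $f$. Under composition the numbers of variables multiply, and so do the numbers of leaves. The \emph{dual} of $f$ is $f^*(x)=\neg f(\neg x_1,\dots,\neg x_N)$. A monotone formula is dualized by exchanging AND and OR.

\begin{fact}\label{fact:amp}
If $f$ is a $(\beta,\gamma)$-amplifier, then so is $f^*$. If in addition $g$ is an $(\alpha,\beta)$-amplifier, then $f\circ g$ is an $(\alpha,\gamma)$-amplifier.
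\end{fact}

\begin{proof}
We have $\pi_{f^*}(p)=1-\pi_f(1-p)$ and $\pi_{f\circ g}(p)=\pi_f(\pi_g(p))$, and $\pi_f$ is nondecreasing.
\end{proof}

\subsection{Polynomial approximation}

Like~\cite{LSSTV}, we use Rossman and Srinivasan's version of Razborov's approximation lemma. Its short proof is recalled in the appendix.

\begin{theorem}[\cite{Razborov,RS}]\label{thm:RS}
There is an absolute constant $C\ge1$ with the following property. For every $\AC^0[\oplus]$ formula $F$ of size $s$ and depth at most $k+1$, where $k\ge1$, there is a random polynomial $\mathbf{P}$ over $\F_2$ of degree at most $\left(C\left(1+\frac{\log s}{k}\right)\right)^k$ such that $\Pr[\mathbf{P}(x)\ne F(x)]\le1/8$ for every input $x$.
\end{theorem}

\section{The basic DNF}\label{sec:basic}

Let $m\ge2$ and $M\ge1$ be integers, and let $r_1<\dots<r_m$ be the $m$ smallest primes greater than $m$. Take variables $x_{i,a}$ for $i\in[m]$ and $0\le a<r_i$, and define
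\[
B=\bigvee_{t=1}^{M}T_t,\qquad\text{where}\quad T_t=\bigwedge_{i=1}^m x_{i,\;t\bmod r_i}.
\]
The prime $r_m$ is at most the $(2m)$th prime, which is $O(m\log m)$ by Chebyshev's estimate. So $B$ has $O(m^2\log m)$ variables, however large $M$ is.

\begin{lemma}\label{lem:basic}
Let $1/3\le p\le1$ and $\mu=Mp^m$. Then $\mu-8\mu^2\le\pi_B(p)\le\mu$.
\end{lemma}

\begin{proof}
Each term is true with probability $p^m$. By inclusion-exclusion,
\[
\mu-\sum_{t<u}\Pr[T_t\wedge T_u]\ \le\ \pi_B(p)\ \le\ \mu .
\]
The terms $T_t$ and $T_u$ share one variable for each element of $A=\{i: r_i\text{ divides }u-t\}$. Therefore
\[
\Pr[T_t\wedge T_u]=p^{2m-|A|}\le p^{2m}\,3^{|A|}=p^{2m}\sum_{S\subseteq A}2^{|S|}.
\]
Fix $S\subseteq[m]$. If $S\subseteq A$, then $u-t$ is a positive multiple of $\prod_{i\in S}r_i\ge m^{|S|}$. For each $t$, this leaves at most $M/m^{|S|}$ choices of $u$. Exchanging the order of summation gives
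\[
\sum_{t<u}\Pr[T_t\wedge T_u]\le M^2p^{2m}\sum_{S\subseteq[m]}\left(\frac2m\right)^{|S|}=\mu^2\left(1+\frac2m\right)^m\le e^2\mu^2\le8\mu^2.\qedhere
\]
\end{proof}

\section{Amplification in depth two}

\begin{lemma}\label{lem:amp}
Let $m$ exceed a suitable absolute constant, and let $2^{-m/2}\le\beta\le4/m$. Then there is a $(\beta,m\beta/5)$-amplifier $G$ on $O((m^2\log m)/\beta)$ variables that is a monotone DNF with at most $2^m$ terms, each of width $m$.
\end{lemma}

\begin{proof}
Let $K=\lceil1/\beta\rceil$, and let $M$ be an integer within $1$ of $(2^m\ln2)/K$. Define $G$ to be the OR of $K$ copies of the DNF $B$ from Section~\ref{sec:basic}, on disjoint sets of variables. Since $K\le2/\beta\le2\beta\cdot2^m$, the number of terms is
\[
KM=2^m(\ln2+O(\beta))\le2^m .
\]

Let $p=(1\pm\beta)/2$ and $\lambda=(1\pm\beta)^m$, with the same sign in both. Then $p\ge1/3$ and $\lambda\le e^4$. For $\mu=Mp^m$ we have $K\mu=\lambda\ln2+O(\beta)$, so both $\mu$ and $K\mu^2$ are $O(\beta)$. By independence and Lemma~\ref{lem:basic},
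\[
1-\pi_G(p)=\left(1-\mu+O(\mu^2)\right)^K=\exp\left(-K\mu+O(K\mu^2)\right)=2^{-\lambda}+O(\beta).
\]

Put $y=m\beta\le4$. From $(1+\beta)^m\ge1+y$ and $(1-\beta)^m\le e^{-y}$ we get
\begin{align*}
2\pi_G\left(\tfrac{1+\beta}{2}\right)-1&\ \ge\ \left[1-2^{-y}\right]-O(\beta),\\
1-2\pi_G\left(\tfrac{1-\beta}{2}\right)&\ \ge\ \left[2^{1-e^{-y}}-1\right]-O(\beta).
\end{align*}
Both bracketed functions vanish at $y=0$, exceed $0.9$ at $y=4$, and are concave on $[0,4]$. (The second derivative of the latter is $2^{1-e^{-y}}v(v-1)$, where $v=e^{-y}\ln2\in(0,1)$.) So both are at least $0.225\,y$. Since $\beta=y/m$, both right-hand sides are at least $y/5$ when $m$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

\paragraph{Definition of the formula.} Let $m=\lceil5(1/\delta)^{1/k}\rceil\le6(1/\delta)^{1/k}$, and put
\[
\beta_j=\frac45\left(\frac5m\right)^j\qquad(0\le j\le k).
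\]
For small $\delta$ we have $2^{-m/2}\le\beta_k\le\dots\le\beta_1=4/m$. For each $j\in[k]$, Lemma~\ref{lem:amp} therefore gives a DNF $G_j$ that is a $(\beta_j,\beta_{j-1})$-amplifier. Define
\[
\Gamma=G_1\circ G_2^*\circ G_3\circ G_4^*\circ\cdots\qquad(k\text{ factors}).
\]

\paragraph{Correctness.} By Fact~\ref{fact:amp}, $\Gamma$ is a $(\beta_k,4/5)$-amplifier. Since $\beta_k\le\delta$, it solves the $\delta$-coin problem.

\paragraph{Depth and size.} Read from the output, the $2k$ layers of $\Gamma$ are $(\vee\wedge)(\wedge\vee)(\vee\wedge)\cdots$. Merging the $k-1$ pairs of adjacent equal layers leaves depth $k+1=d$. There are at most $(m2^m)^k$ leaves, so for large $m$ the size is at most
\[
(d+1)(m2^m)^k\le2^{dm}\le2^{6d(1/\delta)^{1/k}}.
\]

\paragraph{Sample complexity.} Since $1/\beta_j\le m^j$, the number of variables is at most
\[
\prod_{j=1}^kO(m^{j+2}\log m)=m^{k(k+5)/2+o(1)}=(1/\delta)^{d/2+2+o(1)}.
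\]

\paragraph{Explicitness.} The primes $r_i$ and the parameters $K_j,M_j$ of $G_j$ can be computed in time $\poly(m)$; for $M_j$, use the first $m+1$ binary digits of $\ln2$ and round. A leaf of $G_j$ is a triple $(c,t,i)\in[K_j]\times[M_j]\times[m]$, naming a copy of $B$, a term and a position. Its label is the variable $(c,i,t\bmod r_i)$.

A leaf of $\Gamma$ is a list $(c_1,t_1,i_1,\dots,c_k,t_k,i_k)$. Its label is the $k$-tuple of the corresponding labels, which we number in mixed radix. The other gates are the empty list, which is the output OR, and the prefixes ending at some $t_j$, which are ANDs for odd $j$ and ORs for even $j$. Each gate other than the output feeds into its longest proper prefix that is a gate. Thus types, labels and wires can all be found in time $\poly(m)$. This proves Theorem~\ref{thm:upper}.\qed

\section{Lower bounds for the Coin Problem}

Theorem~\ref{thm:lower} follows from a bound on the slope of $\pi_P$ for low-degree $P$. No monotonicity is assumed.

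\begin{lemma}\label{lem:slope}
If $P:\{0,1\}^N\to\{0,1\}$ has degree at most $D$ over $\F_2$, then $\pi_P'(p)\le4D$ for all $p\in[1/4,3/4]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\delta\le1/2$, and let $F$ be a formula of depth $d$ and size $s$ that solves the $\delta$-coin problem. Take $\mathbf{P}$ from Theorem~\ref{thm:RS}, and let $D$ be the degree bound stated there. For every $p$ we have $|\E[\pi_{\mathbf P}(p)]-\pi_F(p)|\le1/8$. Together with Lemma~\ref{lem:slope}, this gives
\[
\frac12<0.8-\frac28\le\E\left[\pi_{\mathbf P}\left(\tfrac{1+\delta}2\right)-\pi_{\mathbf P}\left(\tfrac{1-\delta}2\right)\right]\le4D\delta .
\]
So $D\ge1/(8\delta)$, and taking $k$th roots gives $1+(\log s)/k\ge(1/\delta)^{1/k}/(8C)$. Since $k\ge d/2$, for small $\delta$ we obtain $\log s\ge d(1/\delta)^{1/k}/(32C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slope}]
We first show that $\pi_P'(1/2)\le2D$. For $a\in\{0,1\}^N$, define a function $Q_a:\{0,1\}^N\to\F_2$ by
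\[
Q_a(x)=\begin{cases}
P(x)\prod_{i:\,a_i=0}(1-x_i)&\text{if }P(a)=1,\\[3pt]
(1-P(x))\prod_{i:\,a_i=1}x_i&\text{if }P(a)=0.
\end{cases}
\]
Then $Q_a(a)=1$. Moreover, $Q_a(x)\ne0$ forces $P(x)=P(a)$, and it forces $x\le a$ coordinatewise in the first case and $x\ge a$ in the second. Order the points first by the value of $P$ and then by weight. The matrix $(Q_a(x))_{a,x}$ is now block diagonal, and each block is triangular with ones on the diagonal. Hence the $Q_a$ form a basis of the space of all functions $\{0,1\}^N\to\F_2$.

For each $r$, a basis has no more elements of degree at most $r$ than there are multilinear monomials of degree at most $r$. Its average degree is therefore at least that of the monomials, which is $N/2$. On the other hand, reading $P(a)$ as an integer, we have
\[
\deg Q_a\le D+|a|-P(a)\,(2|a|-N).
\]
Averaging over a uniformly random $a$ gives $\E_a[P(a)(2|a|-N)]\le D$. Differentiating $\pi_P(p)=\sum_aP(a)p^{|a|}(1-p)^{N-|a|}$, we conclude that
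\begin{equation}\label{eq:half}
\pi_P'(1/2)=2\E_a\left[P(a)(2|a|-N)\right]\le2D .
\end{equation}

Now let $p\in[1/4,3/4]$. Independently, leave each variable free with probability $1/2$, set it to $1$ with probability $p-1/4$, and set it to $0$ with probability $3/4-p$. The restricted polynomial $\mathbf R$ has degree at most $D$, and for all $z\in[0,1]$,
\[
\pi_P\left(\tfrac z2+p-\tfrac14\right)=\E[\pi_{\mathbf R}(z)].
\]
Differentiating at $z=1/2$ and applying (\ref{eq:half}) to $\mathbf R$ gives $\frac12\pi_P'(p)\le2D$.
\end{proof}

\section{Open Problems}

This proof does not settle the following questions from~\cite{LSSTV}.
\begin{itemize}
\item Can the sample complexity in Theorem~\ref{thm:upper} be reduced to $O(1/\delta^2)$, as it is in~\cite{LSSTV} for $d=2$? In our construction the basic DNFs account for only $(1/\delta)^{2+o(1)}$. The rest comes from the $K$ disjoint copies in Lemma~\ref{lem:amp}.
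\item Is there a version of Theorem~\ref{thm:hier} in which the lower bound holds at every constant depth?
\end{itemize}

\appendix
\section{Omitted Proof from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Theorem~\ref{thm:RS}, following~\cite{RS}]
Negation changes neither degree nor error, so we ignore NOT gates. Every other gate is computed with error at most $1/16$ by a random polynomial of degree at most $4$ in its inputs $y_i$. Indeed, Parity is linear, AND is dual to OR, and for OR we take $1-\prod_{j=1}^4(1-\sum_i\mathbf c_{ij}y_i)$ with independent uniform $\mathbf c_{ij}\in\F_2$.

For a non-leaf gate $v$, let $\ell(v)$ be the number of leaves below it. Let $D(v)$ be the least positive integer such that some random polynomial of degree at most $D(v)$ computes the subformula at $v$ with error at most $1/8$ on every input. If all children of $v$ are leaves, then $D(v)\le4$.

Otherwise, for each non-leaf child $u$, take the majority of $O(1+\log(\ell(v)/\ell(u)))$ independent copies of its polynomial. This multiplies the degree by at most the number of copies, and by the Chernoff bound it reduces the error to $\ell(u)/(16\ell(v))$. These errors sum to at most $1/16$. Substituting into the polynomial for the gate $v$ shows that, for an absolute constant $C_1\ge1$,
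\[
D(v)\le C_1\max_u\left(1+\log\frac{\ell(v)}{\ell(u)}\right)D(u),
\]
where $u$ ranges over the non-leaf children of $v$.

Apply this inequality repeatedly, starting at the output gate. It is used at most $k$ times, and the logarithms that appear sum to at most $\log s$. Padding with factors of $1$ and using the AM-GM inequality, we find that the degree at the output is at most $4C_1^k(1+(\log s)/k)^k$. So $C=4C_1$ suffices.
\end{proof}

\end{document}
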